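\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Reciprocal Cauchy-Stieltjes Kernel Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines all reciprocal pairs of one-sided Cauchy-Stieltjes kernel families. Bryc and Hassairi expressed the reciprocity of two given families through their pseudo-variance functions, but their theorem does not say which families have a reciprocal. We give an explicit one-to-one parametrization of all reciprocal pairs, without moment or regularity assumptions. The same parameters describe all pairs in which one or both generating measures are free-infinitely divisible. As applications, we obtain a sharp sufficient condition on the support, a necessary and sufficient test that covers all singular laws, and a sharp obstruction at the upper edge of the support.
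\end{abstract}

\maketitle

\section{Introduction and definition}

Letac and Mora \cite{LM} introduced reciprocity of natural exponential families in order to explain why laws of first passage times occur among the families with cubic variance functions. Bryc and Hassairi \cite{BH} carried the notion over to Cauchy-Stieltjes kernel (CSK) families, which had been defined for compactly supported measures in \cite{Bryc}.

By a \emph{generating measure} we mean a probability measure $\nu$ on $\RR$ which is not a point mass and whose support is bounded from above. Its mean is $m_0\in[-\infty,\infty)$. Its CSK family consists of the probability measures proportional to $(1-\theta x)^{-1}\nu(dx)$, where $\theta>0$ and $\theta\sup\supp(\nu)<1$. We write
\[
G_\nu(z)=\int\frac{\nu(dx)}{z-x},\qquad E_\nu(z)=z-\frac1{G_\nu(z)},\qquad
\R_\nu(z)=G_\nu^{\langle-1\rangle}(z)-\frac1z .
\]
The member of the family with parameter $\theta$ has mean $m=E_\nu(1/\theta)$, and the pseudo-variance function is $\V_\nu(m)=m(1/\theta-m)$. The values of $\V_\nu$ on any interval of means determine $\nu$. By \cite[Proposition 3.8]{BH}, the function $\R_\nu$ is strictly increasing for small $z>0$, and
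\begin{equation}\label{RV}
\R_\nu\Big(\frac m{\V_\nu(m)}\Big)=m,\qquad \lim_{z\searrow0}\R_\nu(z)=m_0,\qquad \lim_{z\searrow0}z\R_\nu(z)=0 .
\end{equation}

Of two reciprocal measures, exactly one has non-negative mean. We list it first, so that \cite[Definition 4.1]{BH} reads as follows.

\begin{definition}
Generating measures $\nu,\wt\nu$ with means $m_0\ge0>\wt m_0$ form a \emph{reciprocal pair} if
\begin{equation}\label{rec}
\R_{\wt\nu}\big(z\R_\nu(z)\big)=-\frac1{\R_\nu(z)}\qquad\text{for all small }z>0 .
\end{equation}
\end{definition}

Theorem 4.1 of \cite{BH} states that two given generating measures are reciprocal if and only if $\wt m_0=-1/m_0$ and $\V_{\wt\nu}(m)=m^3\V_\nu(-1/m)$ for $m>\wt m_0$ near $\wt m_0$. It does not say when $m^3\V_\nu(-1/m)$ is a pseudo-variance function. The pairs exhibited in \cite{BH} consist of a centered law with quadratic variance function and a law with cubic pseudo-variance function. Later work treats iterated families and extensions of the domain of means \cite{BFH}, and determines the cubic variance functions \cite{BFM}. We know of no earlier description of the reciprocal pairs.

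In this paper we find all of them. Theorem \ref{T-main} shows that they are given by
\[
m=\frac{b(\zeta)}{a(\zeta)},\qquad \V_\nu(m)=m\big(1-m+(\zeta^2-h^2)b(\zeta)\big),\qquad \zeta\text{ large},
\]
where $h\ge0$, $a$ is a Stieltjes function, and $b$ is the Cauchy transform of a compactly supported probability measure on $[0,\infty)$. For $h=0$ the only restriction is that $a/b$ is not constant. For $h>0$ each of $a$, $b$ has to satisfy one explicit condition. The pair determines $h$, $a$ and $b$ uniquely. Section \ref{S-exist} derives criteria for a given measure. For instance, the uniform law on $[-B,B]$ has a reciprocal if and only if $B\le1$.

The proof reduces \eqref{rec} to the equation $\wt s(ws(w))=s(w)$ for two Pick functions. One class of solutions is known in operator theory. If $s$ is positive and operator monotone on all of $(0,\infty)$, then the inverse of $ws(w)$ is operator monotone, and hence so is $\wt s$; see Ando \cite{Ando} and Uchiyama \cite{Uch}. This is the case $h=0$, $b(\zeta)=1/\zeta$ of our parametrization. Up to a rotation, the functions $ws(w)$ are the Rogers functions of Kwa\'snicki \cite{Kw}, and the monotonicity along circles in Section \ref{S-inv} is similar to an argument used there. The main new step is to glue the half-planes on which $s$ and $\wt s$ are defined into one Riemann surface. The variable $\zeta$ uniformizes this surface.

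\section{Reciprocity and Pick functions}

\subsection{Pick functions}
A Pick function is an analytic map $f$ of the upper half-plane $\CC^+$ into $\CC^+\cup\RR$. We extend it to the lower half-plane by $f(\bar z)=\overline{f(z)}$. It has the Nevanlinna representation
\begin{equation}\label{Nev}
f(z)=\alpha z+\alpha_0+\int\Big(\frac1{x-z}-\frac x{1+x^2}\Big)\mu(dx),\qquad \alpha\ge0,\ \alpha_0\in\RR,\ \mu\ge0 .
\end{equation}
We say that a function is \emph{real on} an open interval $I$ if it continues analytically across $I$ with real values. For $f$ this means that $\mu(I)=0$, and then $f'>0$ on $I$ unless $f$ is constant. If $\mu$ has compact support, then $f$ is meromorphic at $\infty$. We use three more standard facts.

\begin{itemize}
\item[(F1)] If $-g$ is a Pick function and $g$ is real and positive on $(d,\infty)$, then
\[
g(z)=\alpha+\int_{(-\infty,d]}\frac{\rho(dx)}{z-x},\qquad \alpha\ge0,\quad \rho\ge0,\quad \int\frac{\rho(dx)}{1+|x|}<\infty ;
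\]
see \cite[Chapters 2 and 7]{SSV}.
\item[(F2)] Let $N$ be a domain symmetric about $\RR$, and let $f:N\cap\CC^+\to\CC^+$ be univalent. Suppose that $f(z)$ leaves every compact subset of $\CC^+$ as $z$ tends to any point of $N\cap\RR$. Then $f$ extends by reflection to a univalent meromorphic function on $N$.
\item[(F3)] Suppose $U$ is analytic on $\CC^+$, and $\tau:\CC^+\to\CC^+$ is analytic with $U\circ\tau=\mathrm{id}$. Then $\tau(\CC^+)$ is a connected component of $\{\zeta\in\CC^+:\Im U(\zeta)>0\}$.
\end{itemize}
Fact (F2) is the Schwarz reflection principle. The extension is univalent because it is an open map which is one-to-one off $\RR$. Fact (F3) holds because, by the identity theorem, $\tau\circ U=\mathrm{id}$ on the component that contains $\tau(\CC^+)$.

\subsection{Free convolution powers}
For $0<t\le1$ we call $\nu$ \emph{$t$-divisible} if the free convolution power $\nu^{\boxplus t}$ exists, that is, if $t\R_\nu$ is the $R$-transform of a probability measure. We call $\nu$ \emph{$0$-divisible} if it is free-infinitely divisible. Every measure is $1$-divisible. The next proposition collects known results.

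\begin{proposition}\label{P-eps}
Let $0\le t\le1$. The relation
\begin{equation}\label{eps}
\eps\big(1/z+t\R_\nu(z)\big)=\R_\nu(z)\qquad\text{for small }z>0
\end{equation}
is a bijection between the $t$-divisible generating measures $\nu$ and the functions $\eps$ such that $-\eps$ is a non-constant Pick function, $\eps$ is real on some half-line $(x_0,\infty)$, and $\eps(x)/x\to0$ as $x\to\infty$. Moreover, $\eps(x)$ decreases strictly to $m_0$ as $x\to\infty$.
\end{proposition}

\begin{proof}
For $t=1$ we have $\eps=E_\nu$. The functions $1/G_\nu$ are exactly the Pick functions with $\alpha=1$ in \eqref{Nev}; see \cite[Proposition 2.1]{Maa} or \cite[Proposition 5.2]{BV}. The support of $\nu$ is bounded from above if and only if $G_\nu$ is real on a right half-line. This proves the claim for $t=1$.

For $0<t<1$ we have $\eps=E_{\nu^{\boxplus t}}/t$. Powers of order $1/t>1$ always exist \cite{BB}, and taking powers keeps the support bounded from above \cite[Proposition 3.10]{BH}. So $\nu\mapsto\nu^{\boxplus t}$ is a bijection of the $t$-divisible generating measures onto all generating measures, and the first case applies.

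For $t=0$, $\eps(z)=\R_\nu(1/z)$ is the Voiculescu transform. By \cite[Theorem 5.10]{BV}, the Voiculescu transforms of free-infinitely divisible laws are exactly the negatives of the Pick functions with $\alpha=0$. The functions $1/G_\nu(z)$ and $z+\eps(z)$ are mutually inverse in a truncated cone around the imaginary axis. If one of them is real on a right half-line, then by \eqref{Nev} it equals $z(1+o(1))$ as $z\to\infty$ in $|\arg z|\le3\pi/4$. Its inverse is then analytic for large $z$ in $|\arg z|<2\pi/3$, and real for real $z$. So the other function is real on a right half-line as well.

The last claim follows from \eqref{RV}.
\end{proof}

\subsection{A functional equation}
Let $\mathcal S$ be the class of non-constant Pick functions that are real and positive on some right half-line. By a \emph{solution} we mean a pair $s,\wt s\in\mathcal S$ such that
\begin{equation}\label{FE}
\wt s\big(ws(w)\big)=s(w)\qquad\text{for all large real }w .
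\end{equation}

\begin{proposition}\label{P-FE}
Fix $t,u\in[0,1]$. For a $t$-divisible $\nu$ define $\eps$ by \eqref{eps}. For a $u$-divisible $\wt\nu$ define $\wt\eps$ in the same way, with $u$ in place of $t$. Then
\begin{equation}\label{s-def}
s(w)=\frac1{\eps(w+u)},\qquad \wt s(v)=-\wt\eps(v-t)
\end{equation}
is a bijection from the reciprocal pairs in which $\nu$ is $t$-divisible and $\wt\nu$ is $u$-divisible onto the solutions of \eqref{FE}.
\end{proposition}

\begin{proof}
By Proposition \ref{P-eps}, $m_0\ge0$ is equivalent to $s\in\mathcal S$, and $\wt m_0<0$ is equivalent to $\wt s\in\mathcal S$. Every solution has the form \eqref{s-def} for a unique pair of measures, since $1/s$ is bounded near $+\infty$ and $\wt s(v)/v=1/w\to0$ for $v=ws(w)$. It remains to show that \eqref{FE} is equivalent to \eqref{rec}.

For small $z>0$ put $m=\R_\nu(z)>0$ and $w=1/z+tm-u$. These values of $w$ cover a right half-line, and $s(w)=1/m$. So \eqref{FE} becomes
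\begin{equation}\label{FE2}
\wt\eps\Big(\frac1{zm}-\frac um\Big)=-\frac1m .
\end{equation}
If \eqref{rec} holds, then \eqref{FE2} is the defining relation of $\wt\eps$ at the point $zm$. Conversely, assume \eqref{FE2}. The number $1/(zm)-u/m$ is large, so by \eqref{RV} it equals $1/z'+u\R_{\wt\nu}(z')$ for some small $z'>0$. Then \eqref{FE2} gives $\R_{\wt\nu}(z')=-1/m$. Hence $z'=zm$, and \eqref{rec} follows.
\end{proof}

\section{An inversion criterion}\label{S-inv}

Fix $h\ge0$. In this section $\alpha\ge0$, and $\rho$ is a positive measure on $(-\infty,h]$ with $\int(1+|x|)^{-1}\rho(dx)<\infty$. We assume that $\alpha$ and $\rho$ are not both zero, and put
\begin{equation}\label{aU}
a(\zeta)=\alpha+\int\frac{\rho(dx)}{\zeta-x},\qquad U(\zeta)=(\zeta^2-h^2)a(\zeta).
\end{equation}
Since $(\zeta^2-h^2)/(\zeta-x)=\zeta+x+(x^2-h^2)/(\zeta-x)$, we have $\Im U(\zeta)=\kappa(\zeta)\Im\zeta$, where
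\begin{gather*}
\kappa(\zeta)=2\alpha\Re\zeta+\int k(\zeta,x)\rho(dx),\\
k(\zeta,x)=1+\frac{h^2-x^2}{|\zeta-x|^2}=\frac{|\zeta|^2+h^2-2x\Re\zeta}{|\zeta-x|^2}.
\end{gather*}
We set $k(x,x)=+\infty$ for $|x|<h$. For real $\zeta>\sup\supp(\rho)$ we have $\kappa(\zeta)=U'(\zeta)$.

\begin{definition}\label{D-adm}
The pair $(\alpha,\rho)$ is \emph{$h$-admissible} if one of the following holds:
\begin{itemize}
\item[(A)] $\supp(\rho)\subset(-\infty,-h]$;
\item[(B)] for some $c\in(-h,0)$ we have $\supp(\rho)\subset(-\infty,c]$ and
\begin{equation}\label{adm}
\kappa(c)=2\alpha c+\int\frac{c^2+h^2-2cx}{(c-x)^2}\rho(dx)\le0 .
\end{equation}
\end{itemize}
\end{definition}

In both cases $\supp(\rho)\subset(-\infty,0]$. For $h=0$ nothing else is required.

\begin{proposition}\label{P-inv}
The pair $(\alpha,\rho)$ is $h$-admissible if and only if there is a Pick function $\tau$ which is real on $(0,\infty)$, maps $(0,\infty)$ onto $(h,\infty)$, and satisfies $U(\tau(v))=v$ on $\CC^+$. In this case $\tau(\CC^+)$ contains every $\zeta\in\CC^+$ with $\Re\zeta>0$. If $\rho\ne0$, it also contains every $\zeta\in\CC^+$ with $\Re\zeta=0$.
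\end{proposition}

Under (A), the existence of $\tau$ also follows from the result of \cite{Ando,Uch} quoted in the introduction. Our proof treats (A) and (B) together.

\begin{proof}
Suppose that $(\alpha,\rho)$ is $h$-admissible. Since $\supp(\rho)\subset(-\infty,0]$, we have $\kappa(\zeta)>0$ for $\Re\zeta>0$. If $\rho\ne0$, this also holds on the positive imaginary axis. The function $\zeta a(\zeta)$ is positive and non-decreasing on $(0,\infty)$. It follows that $U$ maps $(h,\infty)$ onto $(0,\infty)$ with $U'>0$. Once $\tau$ is constructed, the claims about its range follow from (F3).

\emph{Step 1: $\alpha=0$ and $\rho$ has compact support.} Let $\Lambda$ be the component of $\{\zeta\in\CC^+:\Im U>0\}$ that contains the open first quadrant. We claim that, for some constant $C$,
\begin{equation}\label{ImU}
\Im U(\zeta)\le C\,\Im\zeta\qquad\text{for }\zeta\in\Lambda .
\end{equation}
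Under (A) this is clear, since $k(\zeta,x)\le1$ for $x\le-h$.

Under (B), put $\lambda=(c^2+h^2)/(2c)<-h$. The circle through $c$ with center $\lambda$ has the equation $|\zeta|^2+h^2=2\lambda\xi$, where $\xi=\Re\zeta$. On its upper half we have $\xi<c<0$ and
\[
k(\zeta,x)=2\xi\,\frac{\lambda-x}{|\zeta-x|^2},\qquad |\zeta-x|^2=(c-x)^2-2(c-\xi)(\lambda-x).
\]
For either sign of $\lambda-x$, the second identity gives $(\lambda-x)/|\zeta-x|^2\ge(\lambda-x)/(c-x)^2$. Hence
\[
\frac{\kappa(\zeta)}{2\xi}\ge\frac{\kappa(c)}{2c}\ge0 .
\]
So $\Im U\le0$ on the half-circle, and $\Lambda$ lies outside the circle. For $\zeta\in\Lambda$ and $-h<x\le c$ we therefore have $|\zeta-x|\ge c-x$, so $k(\zeta,x)\le k(c,x)$. By \eqref{adm}, the function $k(c,\cdot)$ is $\rho$-integrable. Together with $k(\zeta,x)\le1$ for $x\le-h$, this proves \eqref{ImU}.

Near $\infty$ the function $U(\zeta)=\rho(\RR)\zeta+O(1)$ is univalent. By this and \eqref{ImU}, the preimage in $\Lambda$ of a compact subset of $\CC^+$ is bounded and stays away from $\RR$. It is closed because $\Lambda$ is a component. Thus $U:\Lambda\to\CC^+$ is proper, and takes every value the same number of times. For large $y$, all solutions of $U(\zeta)=iy$ in $\Lambda$ satisfy $|\zeta|\ge y/C$, so this number is $1$. Let $\tau:\CC^+\to\Lambda$ be the inverse. Near each point of $(0,\infty)$ it agrees with the local inverse of $U$ at the corresponding point of $(h,\infty)$. So $\tau$ has the required properties.

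\emph{Step 2: the general admissible pair.} For large $n$ let $\rho_n=\rho|_{[-n,0]}+p_n\delta_{-n}$. Under (A) take $p_n=\alpha n$. Under (B) define $p_n$ by
\[
p_nk(c,-n)=2\alpha c+\int_{x<-n}k(c,x)\rho(dx).
\]
Since $k(c,x)\sim2c/|x|$ as $x\to-\infty$, in both cases $p_n\ge0$ and $p_n/n\to\alpha$. The pairs $(0,\rho_n)$ are $h$-admissible, and the corresponding functions $U_n$ converge to $U$ on $(h,\infty)$. The functions $\tau_n$ of Step 1 therefore converge on $(0,\infty)$ to the inverse of $U|_{(h,\infty)}$. They map $\CC\setminus(-\infty,0]$ into itself, so they form a normal family there. By Vitali's theorem they converge on this domain to a Pick function $\tau$. The identity $U\circ\tau=\mathrm{id}$ holds on $(0,\infty)$, and hence on $\CC^+$.

\emph{Step 3: necessity.} Suppose that $\tau$ exists but $(\alpha,\rho)$ is not $h$-admissible. Then $h>0$, and $d=\sup\supp(\rho)$ lies in $(-h,h]$. Also $\rho(\{h\})=0$, because $2h\rho(\{h\})=U(h+)=0$.

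The function $\kappa$ is lower semicontinuous on $\{\Re\zeta>-h\}$, with values in $(-\infty,\infty]$. Indeed, the integral over $x\le-h$ is continuous, and Fatou's lemma applies to the integral over $|x|<h$, where $k>0$. For $c\ge0$ we have $k(c,x)>0$ for all $x<h$, so $\kappa(c)>0$. For $d\le c<0$ we have $\kappa(c)>0$ because (B) fails. Hence $\kappa>0$ on a union $N$ of open discs, one centered at each point of $[d,\infty)$.

The set $N\cap\CC^+$ is connected and meets $\tau(\CC^+)$. By (F3) it is contained in $\tau(\CC^+)$, so $\tau(U(\zeta))=\zeta$ on it. By (F2), $U$ extends to a univalent meromorphic function on $N$. In particular $a$ is meromorphic near $d$ and real on the axis away from its poles. Since $d\in\supp(\rho)$, the point $d$ is a pole of $a$ and an atom of $\rho$. So $d<h$, and $d$ is a pole of $U$. But then $U$ takes each large positive value both near $d$ and far out on $(h,\infty)$. This contradicts univalence.
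\end{proof}

\section{Parametrization of reciprocal pairs}

For a measure $\sigma$ we denote by $\check\sigma$ its image under $x\mapsto-x$.

\begin{definition}
A \emph{parameter} is a quadruple $(h,\alpha,\rho,\sigma)$ such that $h\ge0$, $\sigma$ is a compactly supported probability measure, and both $(\alpha,\rho)$ and $(0,\check\sigma)$ are $h$-admissible. We define $a$ and $U$ by \eqref{aU}, put
\[
b(\zeta)=\int\frac{\sigma(dx)}{\zeta-x},\qquad W(\zeta)=(\zeta^2-h^2)b(\zeta),
\]
and require that $a/b$ is not constant.
\end{definition}

The measure $\rho$ is carried by $(-\infty,0]$ and $\sigma$ by $[0,\infty)$. So the last requirement excludes only the case where $h=\alpha=0$ and both measures are concentrated at $0$.

\begin{theorem}\label{T-main}
Fix $t,u\in[0,1]$. For every parameter there is a unique pair of generating measures $\nu,\wt\nu$ such that, for all large real $\zeta$,
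\begin{equation}\label{main}
\begin{aligned}
\V_\nu(m)&=m\big(W(\zeta)+u-tm\big)&&\text{at }\ m=b(\zeta)/a(\zeta),\\
\V_{\wt\nu}(\wt m)&=\wt m\big(U(\zeta)-t-u\wt m\big)&&\text{at }\ \wt m=-a(\zeta)/b(\zeta).
\end{aligned}
\end{equation}
The map $(h,\alpha,\rho,\sigma)\mapsto(\nu,\wt\nu)$ is a bijection from the set of parameters onto the set of reciprocal pairs in which $\nu$ is $t$-divisible and $\wt\nu$ is $u$-divisible.

In particular, $t=u=1$ gives every reciprocal pair exactly once, and $t=u=0$ gives every reciprocal pair of free-infinitely divisible laws exactly once.
\end{theorem}

\begin{proof}
We show that the relation
\begin{equation}\label{param}
s(W(\zeta))=\wt s(U(\zeta))=\frac{a(\zeta)}{b(\zeta)}\qquad\text{for large real }\zeta
\end{equation}
is a bijection between parameters and solutions of \eqref{FE}. The theorem then follows from Proposition \ref{P-FE}. Indeed, \eqref{RV}, \eqref{eps} and \eqref{s-def} turn \eqref{param} into \eqref{main}, and \eqref{main} determines the two measures.

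\emph{Step 1: a parameter gives a solution.} Put $S=a/b$. For $\zeta\in\CC^+$, the location of the supports gives $-\pi<\arg b(\zeta)\le-\arg\zeta\le\arg a(\zeta)\le0$. So $S$ is a Pick function, and $S\in\mathcal S$.

Let $\wt\omega$ be the function given by Proposition \ref{P-inv} for $(\alpha,\rho)$. Let $\tau$ be the function given for $(0,\check\sigma)$, and put $\omega(w)=-\tau(-w)$. Then $\omega$ and $\wt\omega$ are Pick functions with
\[
W\circ\omega=\mathrm{id},\qquad U\circ\wt\omega=\mathrm{id},\qquad \omega(0-)=-h,\qquad \wt\omega(0+)=h .
\]
The last part of Proposition \ref{P-inv} gives
\begin{equation}\label{cover}
\omega(\CC^+)\cup\wt\omega(\CC^+)=\CC^+ .
\end{equation}
The function $W(\zeta)=\zeta+O(1)$ is univalent near $\infty$, and $\omega$ agrees with its local inverse far out on the negative half-line. Hence $\omega(w)=w+O(1)$ is meromorphic at $\infty$ and real on a right half-line. Therefore
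\[
s=S\circ\omega\qquad\text{and}\qquad \wt s=S\circ\wt\omega
\]
belong to $\mathcal S$, and they are the only Pick functions that satisfy \eqref{param}. Since $U=WS$, \eqref{param} implies \eqref{FE}.

\emph{Step 2: the surface of a solution.} Now let $(s,\wt s)$ be any solution. Put
\[
\Phi(w)=ws(w),\qquad \Psi(v)=v/\wt s(v).
\]
On a half-line $(w_0,\infty)$ we have $\Phi'>0$, $\Phi\to\infty$ and $\Psi\circ\Phi=\mathrm{id}$. Let $D$ be the component of $\{w\in\CC^+:\Im\Phi(w)>0\}$ that contains the upper half of a neighborhood of this half-line. Define $\wt D$ in the same way for $\Psi$. By the identity theorem $\Psi\circ\Phi=\mathrm{id}$ on $D$, so $\Phi(D)\subset\wt D$. Likewise $\Phi\circ\Psi=\mathrm{id}$ on $\wt D$ and $\Psi(\wt D)\subset D$. Thus $\Phi:D\to\wt D$ is a conformal bijection, and $\wt s\circ\Phi=s$ on $D$.

Let $\Sigma$ be obtained from two copies of $\CC^+$ by identifying $w\in D$ in the first copy with $\Phi(w)$ in the second. The graph of $\Phi|_D$ is closed in $\CC^+\times\CC^+$, because $D$ is a component. So $\Sigma$ is Hausdorff, and it is a Riemann surface. It is the union of two simply connected open sets with connected intersection, so it is simply connected.

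Denote by $\omega,\wt\omega:\CC^+\to\Sigma$ the inclusions of the two copies. Define analytic functions $S,W,U$ on $\Sigma$ by
\[
(S,W,U)\circ\omega=(s,\mathrm{id},\Phi),\qquad (S,W,U)\circ\wt\omega=(\wt s,\Psi,\mathrm{id}).
\]
Then $U=WS$, and $S$ is a non-constant map of $\Sigma$ into $\CC^+$. By the uniformization theorem we may identify $\Sigma$ with $\CC^+$. Now $\omega$ and $\wt\omega$ are univalent Pick functions which satisfy \eqref{cover}.

Choose $\arg S\in(0,\pi)$. Choose $\arg W\in(0,\pi)$ on $\omega(\CC^+)$ and $\arg U\in(0,\pi)$ on $\wt\omega(\CC^+)$, and extend these by $\arg U=\arg W+\arg S$. The choices agree on the overlap. We obtain harmonic functions on $\CC^+$ with
\begin{equation}\label{args}
-\pi<\arg W<\pi,\qquad 0<\arg U<2\pi,\qquad 0<\arg U-\arg W<\pi .
\end{equation}

\emph{Step 3: normalization.} By \eqref{args}, $W$ takes no negative value. Since $W\circ\omega=\mathrm{id}$, the point $\omega(w)$ leaves every compact subset of $\CC^+$ as $w$ tends to a point of $(-\infty,0)$. By (F2), $\omega$ extends univalently and meromorphically across $(-\infty,0)$. In the same way, $U$ takes no positive value, and $\wt\omega$ extends across $(0,\infty)$.

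The image $\wt\omega((0,\infty))$ is an open arc of the circle $\RR\cup\{\infty\}$. We change the identification of $\Sigma$ with $\CC^+$ by an automorphism so that $\wt\omega(v)\to\infty$ as $v\to+\infty$. Then $\wt\omega$ is real on $(0,\infty)$ and maps it onto $(q,\infty)$ for some $q\ge-\infty$.

Since $\omega=\wt\omega\circ\Phi$ on $D$, the function $\omega$ is real on $(w_0,\infty)$ and tends to $\infty$ along it. By univalence, $\omega$ has at most one pole on $(-\infty,0)$. So its Nevanlinna measure has compact support, and $\omega$ has a simple pole at $\infty$. Univalence now excludes a pole on $(-\infty,0)$. After a dilation, $\omega(w)=w+O(1)$, and $\omega$ maps $(-\infty,0)$ onto $(-\infty,p)$ for some $p\le\infty$.

On $(-\infty,p)$ the boundary value of $\arg W$ is $\pi$. On $(q,\infty)$ the boundary value of $\arg U$ is $0$. Since $\arg U>\arg W$, these intervals are disjoint. Hence $p\le q$, and both are finite. After a translation, $p=-h$ and $q=h$ with $h\ge0$.

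\emph{Step 4: every solution comes from a parameter.} The functions $\log W$ and $\log U$ have bounded imaginary parts. By Fatou's theorem they have finite vertical limits at almost every real $\xi$. Take such a $\xi\in(-h,h)$, and let $\zeta_n=\xi+i/n$. By \eqref{cover}, infinitely many $\zeta_n$ lie in $\omega(\CC^+)$, or infinitely many lie in $\wt\omega(\CC^+)$.

In the first case, along a subsequence $\zeta_n=\omega(w_n)$, where $w_n=W(\zeta_n)\in\CC^+$ converges to a finite $w^*\ne0$. We cannot have $w^*\in\CC^+$, since then $\xi=\omega(w^*)\in\CC^+$. We cannot have $w^*<0$, since then $\xi=\omega(w^*)<-h$. So $w^*>0$, and $\arg W(\xi)=0$. In the second case the same argument shows that the limit of $U$ is negative, and $\arg U(\xi)=\pi$.

Let $\vartheta(\zeta)=\arg(\zeta-h)+\arg(\zeta+h)$. Its boundary values on $(-\infty,-h)$, $(-h,h)$ and $(h,\infty)$ are $2\pi$, $\pi$ and $0$. We have shown that at almost every real point either $\arg W=\vartheta-\pi$ or $\arg U=\vartheta$. By \eqref{args}, in both cases
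\[
\vartheta-\pi\le\arg W\le\arg U\le\vartheta .
\]
These are inequalities between bounded harmonic functions, so they hold throughout $\CC^+$. Put $a=U/(\zeta^2-h^2)$ and $b=W/(\zeta^2-h^2)$. Then $-a$ and $-b$ are Pick functions.

Near $(h,\infty)$ the function $U$ is the inverse of $\wt\omega$, so $a$ is real and positive on $(h,\infty)$. By (F1), $a$ has the form \eqref{aU} with $\supp(\rho)\subset(-\infty,h]$. Near $(-\infty,-h)$ and near $\infty$ the function $W$ is the inverse of $\omega$. So $b$ is real on $(-\infty,-h)$ and analytic at $\infty$, with $\zeta b(\zeta)\to1$. Thus $b$ is the Cauchy transform of a compactly supported probability measure $\sigma$ on $[-h,\infty)$.

We now apply Proposition \ref{P-inv} twice, with $\tau(v)=\wt\omega(v)$ and with $\tau(v)=-\omega(-v)$. It shows that $(\alpha,\rho)$ and $(0,\check\sigma)$ are $h$-admissible. Since $a/b=S$ is not constant, $(h,\alpha,\rho,\sigma)$ is a parameter. It satisfies \eqref{param} by the definition of $S$, $W$ and $U$.

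\emph{Step 5: the parameter is unique.} Take any parameter that gives the solution $(s,\wt s)$, and let $\omega,\wt\omega$ be as in Step 1. We have $\Phi=U\circ\omega$ on $\CC^+$. So $\omega=\wt\omega\circ\Phi$ on a right half-line, and hence on $D$.

By \eqref{cover}, the simply connected set $\CC^+$ is the union of the domains $\omega(\CC^+)$ and $\wt\omega(\CC^+)$. Their intersection $O$ is therefore connected, by the Mayer-Vietoris sequence. The set $\omega^{-1}(O)$ is connected, contains $D$, and is mapped by $\Phi$ into $\CC^+$. So it equals $D$. Consequently $\omega(w)=\wt\omega(v)$ holds if and only if $w\in D$ and $v=\Phi(w)$.

This means that $\omega$ and $\wt\omega$ together define a conformal bijection of $\Sigma$ onto $\CC^+$. The surface $\Sigma$ depends only on the solution. So the bijections that come from two parameters differ by an automorphism of $\CC^+$. It is a translation because $\omega(w)=w+O(1)$ for both parameters. It is the identity because $\omega(0-)+\wt\omega(0+)=0$ for both. Hence the two parameters have the same $h$, $W$ and $U$, and they coincide.
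\end{proof}

\begin{remark}
Since the parametrization is one-to-one, neither the values $h>0$ nor alternative (B) can be omitted. For an example in which (B) holds and (A) fails, take $h=2$, $\alpha=1$, $c=-1/2$, and any measure $\rho$ on $(-2,-1]$ with $0<\rho(\RR)\le1/13$.
\end{remark}

\section{Existence of the reciprocal family}\label{S-exist}

In this section $\nu$ is a generating measure with $m_0\ge0$, and $B=\sup\supp(\nu)$.

\subsection{A sufficient condition}
Suppose $\nu$ is $t$-divisible, and fix $u\in[0,1]$. Let $s\in\mathcal S$ be given by \eqref{s-def}, and let $\Phi(w)=ws(w)$. Let $\beta$ be the least non-negative number such that $s$ is real on $(\beta,\infty)$. Consider the condition
\begin{equation}\label{test}
\beta=0\qquad\text{or}\qquad \inf_{w>\beta}\Phi'(w)\le0 .
\end{equation}
For $t=u=1$ we have $\Phi(w)=w/E_\nu(w+1)$, so \eqref{test} can be read off from the Cauchy transform.

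\begin{proposition}\label{P-test}
Condition \eqref{test} holds if and only if $\nu$ is obtained in Theorem \ref{T-main} from a parameter with $\sigma=\delta_h$. In that case $\beta\le h$, and $s(2h)=0$ if $h>0$.
\end{proposition}

\begin{proof}
For $\sigma=\delta_h$ we have $W(\zeta)=\zeta+h$, and \eqref{param} gives
\begin{equation}\label{sdelta}
s(w)=(w-2h)\,a(w-h),\qquad \Phi(w)=U(w-h).
\end{equation}
Consider any representation \eqref{sdelta} with $a$ as in \eqref{aU}, in which either $h=0$ or $d=\sup\supp(\rho)<h$. We claim that \eqref{test} is equivalent to the $h$-admissibility of $(\alpha,\rho)$. Indeed, $\beta=0$ is equivalent to (A). If $\beta>0$, then $\beta=d+h$. The function $\kappa(c)=\Phi'(c+h)$ is continuous on $(d,\infty)$, and $\kappa(d+)=\kappa(d)$ by monotone convergence. It is positive for $c\ge0$, and bounded away from $0$ near $\infty$, where $\Phi'\ge s$. So $\inf\Phi'\le0$ if and only if $\kappa(c)\le0$ for some $c\in[d,0)$, which is (B). This proves the claim. It also shows that $\beta\le h$ in the admissible case.

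It remains to find such a representation when \eqref{test} holds. If $\alpha$ and $\mu$ are as in \eqref{Nev} for $s$, then
\begin{equation}\label{quot}
\frac{s(w)-s(w_1)}{w-w_1}=\alpha+\int_{(-\infty,\beta]}\frac{\mu(dx)}{(w-x)(w_1-x)},\qquad w_1>\beta .
\end{equation}
If $s$ has a zero in $(\beta,\infty)$, call it $2h$. Then \eqref{quot} with $w_1=2h$ gives \eqref{sdelta}. Otherwise $s$ is positive, increasing and concave on $(\beta,\infty)$, so
\[
\Phi'\ge\min\{\beta s'(\beta+1),\,s(\beta+1)\}
\]
there. Then \eqref{test} forces $\beta=0$. Letting $w_1\searrow0$ in \eqref{quot}, we get \eqref{sdelta} with $h=0$ and $\rho(dx)=s(0+)\delta_0(dx)+|x|^{-1}\mu(dx)$.
\end{proof}

\begin{corollary}\label{C-one}
\begin{enumerate}
\item[(i)] If $B\le1$, then $\nu$ has a reciprocal $\wt\nu$, and $\supp(\wt\nu)\subset(-\infty,-1]$.
\item[(ii)] If $\nu$ is free-infinitely divisible and its free L\'evy measure is carried by $(-\infty,u]$, where $0\le u\le1$, then $\nu$ has a $u$-divisible reciprocal.
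\end{enumerate}
\end{corollary}

\begin{proof}
Take $t=u=1$ in (i) and $t=0$ in (ii). The function $\eps$ is real on $(u,\infty)$ and decreases there to $m_0\ge0$. So $s$ is real and positive on $(0,\infty)$, and Proposition \ref{P-test} applies with $h=0$. In case (i), every $v>0$ equals $ws(w)$ for some $w>0$, and $\wt s$ is real on $(0,\infty)$ with $\wt s(v)=s(w)$. Then
\[
1/G_{\wt\nu}(v-1)=v-1+\wt s(v)=s(w)/G_\nu(w+1)>0 ,
\]
so $G_{\wt\nu}$ is real on $(-1,\infty)$.
\end{proof}

Given Proposition \ref{P-FE}, this corollary also follows from \cite{Ando,Uch}. It parallels the first passage constructions of \cite{LM}, for random walks with steps in $\{1,0,-1,\dots\}$ and for L\'evy processes without positive jumps. Here no lattice condition is needed.

\subsection{Necessary conditions}
The following results use the fact that every reciprocal pair comes from a parameter. From now on $t=u=1$ unless stated otherwise.

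\begin{theorem}\label{T-sing}
Suppose there is no open subinterval of $(1,\infty)$ on which $\nu$ is given by a positive real-analytic density. Then $\nu$ has a reciprocal if and only if \eqref{test} holds. If it has one and $B>1$, then $B$ is the only point of $\supp(\nu)$ in $[(1+B)/2,B]$.
\end{theorem}

\begin{proof}
By Proposition \ref{P-test}, for the first claim it suffices to exclude parameters with $\sigma\ne\delta_h$. For such a parameter,
\[
W(\zeta)=\zeta+\int x\,\sigma(dx)+\int\frac{x^2-h^2}{\zeta-x}\,\sigma(dx)
\]
is not a translation. So the simply connected domain $\Lambda=\omega(\CC^+)$ is not all of $\CC^+$. Its boundary in $\CC^+$ is therefore non-empty and is not discrete. Choose a point $\zeta_1$ of this boundary with $W'(\zeta_1)\ne0$.

By (F3), $w_1=W(\zeta_1)$ is real. By \eqref{cover}, $\zeta_1\in\wt\omega(\CC^+)$. So $w_1=U(\zeta_1)/S(\zeta_1)$ is a quotient of two points of $\CC^+$, and hence $w_1>0$. By (F3) again, the local inverse of $W$ at $\zeta_1$ continues $\omega$ analytically through $w_1$. Thus $s=S\circ\omega$ continues analytically through $w_1$, with values in $\CC^+$. Then
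\begin{equation}\label{Gs}
G_\nu(z)=\frac{s(z-1)}{z\,s(z-1)-1}
\end{equation}
continues analytically through $1+w_1$ with negative imaginary part. By Stieltjes inversion, $\nu$ has a positive real-analytic density near $1+w_1$. This contradicts the assumption.

For the second claim we use $\beta\le h$, and $s(2h)=0$ when $h>0$. The denominator in \eqref{Gs} is negative on $(1+h,1+2h]$, and increases strictly to $\infty$ on $(1+2h,\infty)$. So $\supp(\nu)$ has at most one point in $(1+h,\infty)$, and any such point exceeds $1+2h$. There is one: for $h>0$ the denominator changes sign, and for $h=0$ we have $B>1$. This point is $B$, and $(1+B)/2>1+h$.
\end{proof}

The next result needs no assumption on the density.

\begin{theorem}\label{T-edge}
If $\nu$ has a reciprocal and $B>1$, then
\[
\frac1{G_\nu(z)}-\frac1{G_\nu(B+)}=O\big(\sqrt{z-B}\big)\qquad\text{as }z\searrow B .
\]
\end{theorem}

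\begin{proof}
Put $w_0=B-1>0$. For $z>B$ we have $0<E_\nu(z)<z$. So $s$ is real and positive on $(w_0,\infty)$, $\Phi'>0$ there, and $\Phi(w_0+)>0$. Hence $\omega=\wt\omega\circ\Phi$ is real on $(w_0,\infty)$, and maps it onto $(\zeta_0,\infty)$ with $\zeta_0>h$. Its inverse $W$ is real on $(\zeta_0,\infty)$ with $W'>0$. So $\supp(\sigma)\subset[0,\zeta_0]$, and for $\xi>\zeta_0$,
\[
0<(\xi-h)^2W'(\xi)=(\xi-h)^2+\int(h^2-x^2)\Big(\frac{\xi-h}{\xi-x}\Big)^2\sigma(dx).
\]
The integrand is non-decreasing in $\xi$, both for $x\le h$ and for $x>h$. So the integral is at least its limit at $\zeta_0$, which is at least $-(\zeta_0-h)^2$. This gives
\[
(\xi-h)^2W'(\xi)\ge(\xi-h)^2-(\zeta_0-h)^2\ge2(\zeta_0-h)(\xi-\zeta_0).
\]
After integration we get $\omega(w)-\zeta_0=O(\sqrt{w-w_0})$ as $w\searrow w_0$. The result follows, because $1/G_\nu(w+1)=w+1-w/U(\omega(w))$ and $U$ is analytic and positive at $\zeta_0$.
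\end{proof}

\begin{corollary}\label{C-edge}
Suppose that on some interval $(B-\delta,B]$ the measure $\nu$ has a density which lies between two positive multiples of $(B-x)^\gamma$, where $|\gamma|<1/2$. Then $\nu$ has a reciprocal if and only if $B\le1$.
\end{corollary}

\begin{proof}
As $z\searrow B$, the difference $1/G_\nu(z)-1/G_\nu(B+)$ is of exact order $(z-B)^{|\gamma|}$ if $\gamma\ne0$, and of exact order $1/|\log(z-B)|$ if $\gamma=0$. Now apply Theorem \ref{T-edge} and Corollary \ref{C-one}(i).
\end{proof}

The corollary fails for $\gamma=1/2$ and for $\gamma=-1/2$. Indeed, centered semicircle and arcsine laws of any width have quadratic variance functions, so they have reciprocals by \cite[Section 4.3]{BH}.

\subsection{Examples}

\subsubsection{Two-point laws}
Let $\nu$ have two atoms $x_1<x_2$ and mean $m_0>0$. Then
\[
E_\nu(z)=\frac{m_0z-x_1x_2}{z-x_1-x_2+m_0},\qquad s(w)=\frac1{m_0}-\frac C{w-\beta_0},
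\]
where $C>0$ and $\beta_0=x_1x_2/m_0-1$. If $\beta_0\le0$, then $\beta=0$. If $\beta_0>0$, then $\beta=\beta_0$ and $\Phi'>1/m_0$. By Theorem \ref{T-sing}, $\nu$ has a reciprocal if and only if $x_1x_2\le m_0$. This fails whenever $x_1=1<x_2$. So the bound $1$ in Corollary \ref{C-one}(i) cannot be increased.

\subsubsection{Quadratic and cubic pseudo-variance functions}
Take $\alpha>0$, $\rho=0$ and $\sigma=\delta_y$ with $y\ge h$. For general $t,u$, formula \eqref{main} gives
\[
\V_\nu(m)=\frac1\alpha+(2y+u)m+\big(\alpha(y^2-h^2)-t\big)m^2,\qquad \V_{\wt\nu}(m)=m^3\V_\nu(-1/m).
\]
These pairs are among those of \cite[Section 4.3]{BH}. For $t=u=y=h=0$ we obtain the semicircle and the inverse semicircle laws.

\subsubsection{Free stable laws}
Take $t=u=h=0$, $\sigma=\delta_0$ and $a(\zeta)=\zeta^{r-2}$ with $1<r\le2$. Then $\R_\nu(z)=z^{r-1}$ and $\R_{\wt\nu}(z)=-z^{1/r-1}$. These are free stable laws of indices $r$ and $1/r$, the indices that are paired by Biane's duality law in the appendix of \cite{BP}.

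\end{document}
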